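\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Om}{\Omega}
\newcommand{\bdy}{\partial}
\newcommand{\setm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\clM}{\overline{\Omega}{}^M}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}

\begin{document}
\title{Local accessibility and compactness of the Mazurkiewicz
completion in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract}.
A bounded planar domain is known to have compact Mazurkiewicz completion
exactly when its boundary points are locally accessible. We show that in a
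proper locally connected metric space the only obstruction to this equivalence
is an arc bordering infinitely many local components of the domain. We
determine the largest hereditary class of spaces in which Newman's theorem
holds. It contains all surfaces, all two-dimensional polyhedra and all spaces
omitting a finite cubic graph. We also find the optimal exceptional sets in the
plane, and prove that no countable list of forbidden subspaces describes when
local accessibility implies compactness.}

\section{Introduction}

Let $\Om$ be a bounded domain in a proper locally connected metric space $X$.
Its \emph{Mazurkiewicz distance} is
\[
 d_M(x,y)=\inf\{\diam E : x,y\in E\subset\Om \text{ and $E$ is connected}\},
\]
and $\clM$ denotes the completion of $(\Om,d_M)$. We are concerned with the
relations between the following statements, whose terms are explained in
Section~\ref{sect-lc}:
\begin{itemize}
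\item[(a)] every point of $\bdy\Om$ is locally accessible from $\Om$;
\item[(b)] every continuum in $\bdy\Om$ contains a locally accessible point;
\item[(c)] $\clM$ is compact;
\item[(d)] $\bdy\Om$ is locally connected;
\item[(e)] $X\setm\Om$ is locally connected;
\item[(f)] $\bdy\Om$ is a Peano compactum.
\end{itemize}

Bj\"orn--Bj\"orn--Shanmugalingam~\cite[Theorems~1.1 and~4.3]{BBS} proved that
(c) holds if and only if $\Om$ is finitely connected at the boundary, and that
(c)~$\Rightarrow$~(a) and (d)~$\Rightarrow$~(e). Extending a theorem of
Newman~\cite{Newman}, they obtained (a)~$\Rightarrow$~(c) for countably
connected planar domains, and they showed that this fails in $\R^3$.
Luo--Yao~\cite[Theorem~4]{LY} then proved that (a), (c) and (f) are equivalent
for every domain in the Riemann sphere. This is the strongest earlier result
known to us. Our first theorem needs no further assumption on $X$ or $\Om$.

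\begin{thm}\label{thm-arc}
The following are equivalent\/\textup{:}
\begin{itemize}
\item[\rm(i)] $\clM$ is compact\/\textup{;}
\item[\rm(ii)] \textup{(a)} holds, and there is no open set $V$ containing an
arc which lies in the boundary of each of infinitely many components of\/
$\Om\cap V$\textup{;}
\item[\rm(iii)] \textup{(b)} holds, and every arc in $\bdy\Om$ contains a point
at which\/ $\Om$ is finitely connected.
\end{itemize}
\end{thm}

Thus every counterexample to (a)~$\Rightarrow$~(c) looks somewhere like a book
with infinitely many pages, as does Example~4.11 in~\cite{BBS}.

Next we ask in which spaces the planar theory survives. Call $X$ a
\emph{Schoenflies space} if, for all Peano continua $A\subset B\subset X$ and
all $\delta>0$, only finitely many components of $B\setm A$ have diameter
larger than $\delta$. For $B=\mathbf{S}^2$ this requirement is a classical
theorem of Schoenflies.

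\begin{thm}\label{thm-class}
The implications
\begin{equation}\label{eq-chain}
 \textup{(d)}\ \Longrightarrow\ \textup{(e)}\ \Longrightarrow\
 \textup{(a)}\ \Longleftrightarrow\ \textup{(b)}\ \Longleftrightarrow\
 \textup{(c)}\ \Longrightarrow\ \textup{(f)}
\end{equation}
hold for all bounded domains in all closed locally connected subspaces of $X$
if and only if $X$ is a Schoenflies space. In that case
\textup{(a)--(f)} are all equivalent whenever $\bdy\Om$ has finitely many
components.
\end{thm}

To make this concrete, let $X_3$ be the set of points all of whose
neighbourhoods contain a homeomorphic copy of every finite cubic graph. Define
$X_\infty\subset X_3$ in the same way using all finite graphs.

\begin{thm}\label{thm-spaces}
The following are true\/\textup{:}
\begin{itemize}
\item[\rm(i)] If $X_3$ contains no continuum, or $X$ is a polyhedron of
dimension at most two, then $X$ is a Schoenflies space.
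\item[\rm(ii)] If $X_\infty$ contains no arc, then \textup{(a)}, \textup{(b)}
and \textup{(c)} are equivalent.
\item[\rm(iii)] If $X$ contains a Menger curve, then some bounded domain in $X$
satisfies \textup{(a)} but not \textup{(c)}.
\end{itemize}
In particular, if $X$ is a manifold or a polyhedron, then
\textup{(a)~$\Rightarrow$~(c)} holds for all bounded domains in $X$ if and only
if\/ $\dim X\le2$.
\end{thm}

As $K_{3,3}$ is cubic and nonplanar, (i) covers all surfaces, also of infinite
genus, and their closed locally connected subspaces. Since (b) is weaker than
(a), we get more than in~\cite{LY} already in the plane, and here the result
is optimal.

\begin{cor}\label{cor-plane}
Let $E\subset\R^2$. Then $E$ contains no continuum if and only if\/ $\clM$ is
compact for every bounded domain\/ $\Om\subset\R^2$ such that all points of
$\bdy\Om\setm E$ are locally accessible.
\end{cor}

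Theorem~\ref{thm-class} concerns the whole chain \eqref{eq-chain}. For the
single implication (a)~$\Rightarrow$~(c) there is a gap between (ii) and (iii)
in Theorem~\ref{thm-spaces}, and one might hope to close it by a theorem of
Kuratowski type. This is impossible.

\begin{thm}\label{thm-nolist}
There is no countable family $\mathcal F$ of compact metric spaces with the
following property\/\textup{:} a one-dimensional Peano continuum has a domain
satisfying \textup{(a)} but not \textup{(c)} if and only if it contains a copy
of a member of $\mathcal F$.
\end{thm}

The planar theory is old. For domains with connected boundary see
Whyburn~\cite[p.~112, Theorem~4.2]{Whyburn}; the implication
(e)~$\Rightarrow$~(d) is then due to Torhorst. Related questions for open
subsets of planar Peano continua were studied by Ayres~\cite{Ayres} and
Whyburn~\cite{Why27}. The principle that three disjoint planar domains have at
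most two common accessible points, which lies behind our use of graphs, can be
found in Whyburn~\cite{Why28}. The observation which replaces plane topology
here is that local accessibility forces limits of local components to be
locally connected (Lemma~\ref{lem-limit}).

Section~\ref{sect-lc} collects definitions and classical tools.
Theorems~\ref{thm-arc} and~\ref{thm-class} are proved in
Sections~\ref{sect-arc} and~\ref{sect-Sch}. Section~\ref{sect-graphs} deals
with Theorem~\ref{thm-spaces} and Corollary~\ref{cor-plane}, and the last
section with Theorem~\ref{thm-nolist}.

\section{Local connectedness}\label{sect-lc}

\emph{In what follows, $X$ is a locally connected metric space whose closed
bounded sets are compact, and\/ $\Om\subset X$ is a nonempty bounded connected
open set.}
\medskip

A \emph{continuum} is a compact connected set with more than one point, and a
\emph{Peano continuum} is a locally connected one. A \emph{Peano compactum} is
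a compact set whose components are locally connected and which, for each
$\delta>0$, has only finitely many components of diameter larger than
$\delta$. A space is \emph{connected im kleinen} at $x$ if $x$ is interior to
arbitrarily small connected sets. A \emph{polyhedron} is a space homeomorphic
to a locally finite simplicial complex.

A curve $\gamma:[0,1]\to X$ \emph{runs through} $G$ if
$\gamma([0,1))\subset G$, and then $\gamma(1)$ is \emph{accessible} from $G$.
A point $x\in\bdy\Om$ is \emph{locally accessible} if, for every $r>0$, there
is a curve running to $x$ through $\Om\cap B(x,r)$ from each $y\in\Om$
sufficiently close to $x$. The domain $\Om$ is \emph{finitely connected} at
$x\in\bdy\Om$ if $x$ has arbitrarily small open neighbourhoods $G$ such that
$G\cap\Om$ has finitely many components. Equivalently, for every open
$U\ni x$, some neighbourhood of $x$ meets only finitely many components of
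$\Om\cap U$; cf.\ \cite[Proposition~2.5]{BBS}.

We use the results from \cite{BBS} quoted in the introduction, and the
following standard facts, for which see \cite{Kur} and \cite{Whyburn}.
\begin{itemize}
\item A space which is everywhere connected im kleinen is locally connected.
In a locally compact locally connected metric space, connected open sets are
arcwise connected. In particular, $d_M$ can be computed using curves.
\item A compact metric space is locally connected if and only if it is a
finite union of arbitrarily small connected sets. The Peano continua are the
images of nonconstant curves.
\item A bounded sequence of nonempty compact connected sets in $X$ has a
subsequence converging to a compact connected set. Convergence of sets always
refers to the Hausdorff metric.
\item If $K$ is a continuum and $C\not\supset K$ is closed, then every
component of $K\cap C$ meets $\bdy C$. Hence each point of $K$ lies in
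arbitrarily small subcontinua.
\end{itemize}
The next three lemmas are also classical. We include their short proofs.

\begin{lem}\label{lem-null}
Let $A$ be a Peano continuum and $\gamma_j$ be curves meeting $A$ with
$\diam\gamma_j\to0$. Then $A\cup\bigcup_j\gamma_j$ is a Peano continuum.
\end{lem}

\begin{proof}
The union is compact and connected. Let $\diam\gamma_j<\eps$ for $j>N$. Write
$A\cup\gamma_1\cup\dots\cup\gamma_N$ as a finite union of connected sets of
diameter less than $\eps$, and add each remaining curve to one of these sets
which it meets. The resulting sets are connected and have diameter at most
$3\eps$.
\end{proof}

\begin{lem}\label{lem-nbhd}
Every point $a$ of a locally compact locally connected metric space has
arbitrarily small connected open neighbourhoods $U$ which are totally bounded
in their own Mazurkiewicz distance and have compact locally connected closure.
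\end{lem}

\begin{proof}
Let $B(a,\rho)$ have compact closure and put $U_0=\{a\}$. Let $U_{k+1}$ be the
union of finitely many connected open sets of diameter less than
$2^{-k-2}\rho$ which cover $\overline U_k$ and all meet $U_k$. Then
$U=\bigcup_kU_k\subset B(a,\rho)$ is connected and open. Each of its points is
joined to $U_k$ by a connected subset of $U$ of diameter at most
$2^{-k-1}\rho$. Hence $U$, and thus $\overline U$, is a finite union of
arbitrarily small connected sets.
\end{proof}

\begin{lem}\label{lem-conv}
Let $P$ be a continuum which is not connected im kleinen at $x$. Then $P$
contains continua $K_j$ converging to a continuum disjoint from all of them.
Moreover, every neighbourhood of $x$ contains a subcontinuum of $P$ at no point
of which $P$ is connected im kleinen.
\end{lem}

\begin{proof}
Let $C=\{y: d(x,y)\le\rho\}$. For small $\rho$, the component $K_0$ of $x$ in
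$P\cap C$ is not a neighbourhood of $x$ in $P$. So there are components
$K_j\ne K_0$ of $P\cap C$ with $\dist(x,K_j)\to0$. They all meet $\bdy C$, so a
subsequence converges to a continuum $K$ with $x\in K\subset K_0$. If
$z\in K\cap B(x,\rho)$, then a small connected neighbourhood of $z$ in $P$
would lie in $K_0$ and meet some $K_j$, which is impossible. Finally,
$K\cap B(x,\rho)$ contains a continuum.
\end{proof}

\section{Limits of local components}\label{sect-arc}

\begin{lem}\label{lem-limit}
Assume that\/ $\Om$ is not finitely connected at $x_0\in\bdy\Om$. Then there
are an open set $U\ni x_0$ and distinct components $G_n$ of\/ $\Om\cap U$ such
that $\overline G_n\not\subset U$ and $\overline G_n$ converges to a continuum
$K\ni x_0$. The set $L=K\cap U$ lies in $\bdy\Om$, and\/ $\Om$ is not finitely
connected at any point of $L$. If \textup{(b)} holds, then $L$ is locally
connected.
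\end{lem}

\begin{proof}
For some open $U\ni x_0$ there are distinct components $G_n$ of $\Om\cap U$
with $\dist(x_0,G_n)\to0$. If $\overline G_n\subset U$, then $G_n$ would be a
proper open and closed subset of $\Om$. So a subsequence of $\overline G_n$
converges to a compact connected set $K$ which contains $x_0$ and meets
$X\setm U$. Each neighbourhood of a point $x\in L$ meets all but finitely many
$G_n$. Hence $x\notin\Om$, by the local connectedness of $X$, and $\Om$ is not
finitely connected at $x$.

We claim that $K$ is connected im kleinen at every locally accessible
$x\in L$. Let $B(x,2r)\subset U$, and choose $\delta>0$ so that every
$y\in\Om\cap B(x,\delta)$ is joined to $x$ through $\Om\cap B(x,r)$. Given
$z\in K\cap B(x,\delta)$, take $y_n\in G_n$ with $y_n\to z$. For large $n$ the
curve from $y_n$ to $x$ runs through $\Om\cap U$, and thus lies in
$\overline G_n$. A subsequential limit of these curves is a connected subset of
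$K\cap B(x,2r)$ containing $x$ and $z$. This proves the claim.

If (b) holds, then every continuum in $L$ therefore contains a point where $K$
is connected im kleinen. By Lemma~\ref{lem-conv}, $K$ is connected im kleinen
at all points of its open subset $L$, which is thus locally connected.
\end{proof}

\begin{prop}\label{prop-book}
Assume that \textup{(b)} holds and that\/ $\Om$ is not finitely connected at
$x_0\in\bdy\Om$. Then $x_0$ lies on an arc $J\subset\bdy\Om$ at no point of
which\/ $\Om$ is finitely connected. Moreover, there is an open $U\supset J$
such that the following hold for every open $V\subset U$ meeting
$J$\textup{:}
\begin{itemize}
\item[\rm(i)] $V$ contains a copy of every finite graph\/\textup{;}
\item[\rm(ii)] if \textup{(a)} holds, then some arc in $J\cap V$ lies in the
boundary of each of infinitely many components of\/ $\Om\cap V$.
\end{itemize}
\end{prop}

\begin{proof}
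Use the notation of Lemma~\ref{lem-limit}. The space $L$ is locally compact and
locally connected, and $x_0$ is not isolated in it. So $x_0$ lies on an arc
$J\subset L$.

(i) By (b), the locally accessible points are dense in $J$. Each such point
$q\in V$ has an open neighbourhood $O(q)\subset V$ such that all points of
$\Om\cap O(q)$ are joined to $q$ through $\Om\cap V$. Choose successively
distinct locally accessible points $q_1,\dots,q_k\in J\cap V$ with
$q_j\in O(q_i)$ for $i<j$. Then $O=\bigcap_iO(q_i)$ is a neighbourhood of
$q_k\in L$, so there are $y_n\in G_n\cap O$ for large $n$. The components
$G_n'\ni y_n$ of $\Om\cap V$ are distinct, since $G_n'\subset G_n$, and every
$q_i$ is accessible from every $G'_n$. Thus any two of the $q_i$ are joined by
an arc whose inner points lie in a prescribed $G_n'$. Using different $n$ for
different edges, we can embed any graph with $k$ vertices.

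(ii) Fix an arc $J_0\subset J\cap V$. Let $F_m$ consist of those $x\in J_0$
which belong to $\overline G$ for every component $G$ of $\Om\cap V$ with
$\dist(x,G)<1/m$. The sets $F_m$ are closed, and by (a) they cover $J_0$. By
Baire's theorem some $F_m$ contains an arc $J'$, and we may assume that
$\diam J'<1/(2m)$. Take $y_n\in G_n$ tending to a point of $J'$. For large $n$,
the component of $y_n$ in $\Om\cap V$ has distance less than $1/m$ to each
point of $J'$, and so has $J'$ in its boundary. These components are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-arc}]
If (i) holds, then (a) holds and $\Om$ is finitely connected at every boundary
point, which gives (ii) and (iii). If (i) fails, then $\Om$ is not finitely
connected at some boundary point, and Proposition~\ref{prop-book} rules out
both (ii) and (iii).
\end{proof}

\section{Schoenflies spaces}\label{sect-Sch}

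We will use the defining property in the following form.

\begin{lem}\label{lem-key}
Let $X$ be a Schoenflies space, $A\subset X$ be a Peano continuum, and
$\alpha_n$ be curves lying in pairwise disjoint open sets
$G_n\subset X\setm A$. Assume that from every point of $\alpha_n$ a curve of
diameter at most $\eps_n$ runs to $A$ through $G_n$, where $\eps_n\to0$. Then
$\diam\alpha_n\to0$.
\end{lem}

\begin{proof}
Divide $\alpha_n$ into finitely many subcurves of diameter at most $\eps_n$,
and prolong each of them to $A$ as in the assumption. By Lemma~\ref{lem-null},
the union $B$ of $A$ and all these curves is a Peano continuum. As
$B\setm A\subset\bigcup_nG_n$, the $\alpha_n$ lie in different components of
$B\setm A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-class}]
The last assertion follows from \eqref{eq-chain}, since a Peano compactum with
finitely many components is locally connected.

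Assume first that $X$ is a Schoenflies space. So are its closed locally
connected subspaces, and it is enough to consider domains in $X$. We know that
(d)~$\Rightarrow$~(e) and (c)~$\Rightarrow$~(a)~$\Rightarrow$~(b).

\medskip
(b) $\Rightarrow$ (c) and (e) $\Rightarrow$ (c)
Suppose that (c) fails, and use the notation of Lemma~\ref{lem-limit}. Put
$F=L$ in case (b), and $F=X\setm\Om$ in case (e). In both cases $F$ is locally
compact and locally connected, and $L\subset F\subset X\setm\Om$.
Lemma~\ref{lem-nbhd} provides a Peano continuum $A\subset F$ and $\rho>0$ with
\[
 B(x_0,3\rho)\subset U \quad\text{and}\quad F\cap B(x_0,3\rho)\subset A.
\]
Since $\dist(x_0,G_n)\to0$ and $\overline G_n\not\subset U$, there are curves
$\alpha_n\subset G_n\cap B(x_0,\rho)$ with $\diam\alpha_n\ge\rho/3$ for large
$n$. By Lemma~\ref{lem-key} there are $0<\eps<\rho/3$ and, along a subsequence,
points $y_n\in\alpha_n$ from which no curve of diameter at most $3\eps$ runs to
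$A$ through $G_n$.

Let $\beta_n\ni y_n$ be a subcurve of $\alpha_n$ with diameter $\eps$. We may
assume that $\beta_n$ converges to a continuum
$K'\subset L\cap\overline{B(x_0,\rho)}\subset A$. Choose $q\in K'$, locally
accessible in case (b), and $z_n\in\beta_n$ with $z_n\to q$. For large $n$, a
curve runs from $z_n$ to $A$ through $\Om\cap B(q,\eps)$. In case (b) this
follows from the choice of $q$. In case (e) we join $z_n$ to $q$ in $B(q,\eps)$
and stop at the first point of $F$. The curve runs through $\Om\cap U$, and
hence through $G_n$. Preceding it by a part of $\beta_n$ contradicts the choice
of $y_n$.

\medskip
(c) $\Rightarrow$ (f)
Suppose that (f) fails. Then there are continua $K_j\subset\bdy\Om$ converging
to a continuum $K$ disjoint from all of them. Indeed, if a component of
$\bdy\Om$ is not locally connected, we use Lemma~\ref{lem-conv}. Otherwise a
sequence of distinct components converges to a continuum, which can meet at
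most one of them.

Let $\Phi:\clM\to\overline\Om$ be the $1$-Lipschitz extension of the identity.
It is onto, by (c). Call a curve \emph{inner} if it maps $(0,1)$ into $\Om$.
For $z,z'\in\clM$ and $\eta>0$, there is an inner curve from $\Phi(z)$ to
$\Phi(z')$ with diameter less than $d_M(z,z')+\eta$. To see this, take
sequences in $\Om$ converging rapidly to $z$ and $z'$, and join their first
terms, as well as consecutive terms, by almost optimal curves in $\Om$. This
has two consequences.

First, let $g$ map the ternary Cantor set continuously onto the compact set
$\Phi^{-1}(K)$. Extend $\Phi\circ g$ over each gap $(s,t)$ by an inner curve of
diameter less than $d_M(g(s),g(t))+t-s$. The extension is continuous, so its
image $A_0$ is a Peano continuum with $K\subset A_0\subset K\cup\Om$.

Second, for each $r>0$, all points of $\overline\Om$ close enough to $K$ are
joined to $K$ by inner curves of diameter less than $r$. This is because, by
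compactness, $z$ is $d_M$-close to $\Phi^{-1}(K)$ when $\Phi(z)$ is close
to $K$.

Write $u=\dist(\,\cdot\,,K)$ and $r_1=1$. Assume that $r_n$ and a compact set
$A_{n-1}$ with $K\subset A_{n-1}\subset K\cup\Om$ have been constructed. Choose
$j$ so large that $\diam K_j\ge\frac12\diam K$ and that all points of $K_j$ are
joined to $K$ by inner curves of diameter less than $r_n$. Since
$K_j\subset\bdy\Om\setm K$, it lies in the open set
$O=\{u<r_n\}\setm A_{n-1}$. Cover $K_j$ by connected open subsets of $O$ which
meet $K_j$ and have diameter less than $r_n$. A chain of these sets yields a
curve $\alpha_n\subset O$ with $\diam\alpha_n\ge\frac12\diam K$, which is
divided by finitely many points $x_i\in K_j$ into subcurves of diameter less
than $2r_n$.

Join each $x_i$ to $K$ by an inner curve of diameter less than $r_n$. It lies
in $\{u<r_n\}$ and meets $K$ only at its end. Split it at a parameter in
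$(0,1)$ into a \emph{head} and a \emph{tail}, the latter so short that it
misses $\alpha_n$. Let $A_n$ be the union of $A_{n-1}$ and these tails. Then
choose $0<r_{n+1}<r_n/2$ such that $u>r_{n+1}$ on $\alpha_n$ and on the heads.

By Lemma~\ref{lem-null}, $A=\bigcup_nA_n$ is a Peano continuum. The open sets
\[
 G_n=\{r_{n+1}<u<r_n\}\setm A
\]
are pairwise disjoint. We have $\alpha_n\subset G_n$, since $\alpha_n$ misses
$A_n$ and all later tails lie in $\{u<r_{n+1}\}$. From any point of $\alpha_n$
we can follow $\alpha_n$ to some $x_i$, and then the head until it first meets
$A$. This curve runs through $G_n$ and has diameter at most $3r_n$, which
contradicts Lemma~\ref{lem-key}.

\medskip
Conversely, let $A\subset B\subset X$ be Peano continua such that $B\setm A$
has distinct components $P_1,P_2,\ldots$ with $\diam P_n>4\delta>0$. We
construct a domain in the space $B$ which satisfies (e) but not (c). We may
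assume that $\dist(p,P_n)\to0$ for some $p$, and $p\in A$ as $B$ is locally
connected. Write $A$ as a finite union of curves of diameter less than
$\delta$, and let $A'$ be the union of those which miss $p$. Then $A'$ is
compact and locally connected. Let $\Om$ be the component of $p$ in
$B\setm A'$.

For large $n$ we have $P_n\subset\Om$. Choose $y_n\in P_n$ with
$d(y_n,p)>2\delta$. A connected subset of $\Om$ containing two of these points
meets $\Om\cap A\subset B(p,\delta)$, and so has diameter at least $\delta$.
Hence (c) fails.

The set $B\setm\Om$ consists of $A'$ and the other components of $B\setm A'$,
which are open in $B$. Let $x\in A'$, and let $y\in B\setm\Om$ be close to $x$.
A small curve in $B$ from $y$ to $x$ stays outside $\Om$ until it first meets
$A'$, and from there we reach $x$ by a small curve in $A'$. Thus (e) holds.
\end{proof}

The last arrow in \eqref{eq-chain} can be reversed in the sphere,
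by~\cite{LY}, but not in all of its subspaces.

\begin{example}
Let $X\subset\R^2$ be the Peano continuum formed by $[0,1]\times\{0\}$ and the
segments $[0,1]\times\{2^{-n}\}$ and $\{k2^{-n}\}\times[0,2^{-n}]$, where
$n\ge0$ and $0\le k\le2^n$. Remove $[0,1]\times\{0\}$ and the points
$(k2^{-n},3\cdot2^{-n-2})$ with $1\le k\le2^n$. The remaining domain satisfies
(f), while the points $(1,2^{-n})$ have mutual Mazurkiewicz distances at
least~$1$.
\end{example}

\section{Graphs, surfaces and polyhedra}\label{sect-graphs}

Two lemmas are needed for Theorem~\ref{thm-spaces}.

\begin{lem}\label{lem-minor}
If $X$ is not a Schoenflies space, then there are a Peano continuum $A$ and a
continuum $K\subset A$ with the following property. For every open $V$ meeting
$K$ and every $k$, there are distinct $q_1,\dots,q_k\in K\cap V$ such that, for
any neighbourhoods $A_i$ of $q_i$ in $A$, there are infinitely many pairwise
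disjoint pathconnected sets $E_n\subset V\setm A$, each having an accessible
point in every $A_i$.
\end{lem}

\begin{proof}
There are Peano continua $A\subset B$ and distinct components $P_n$ of
$B\setm A$ whose closures converge to a continuum $K$. As $B$ is locally
connected, $K\subset A$. Let $x\in K$ and $B(x,2\rho)\subset V$, with
$4\rho<\diam K$. For large $n$ there are curves
$\alpha_n\subset P_n\cap B(x,\rho)$ of diameter at least $\rho/3$. Pass to a
subsequence converging to a continuum, and choose $q_1,\dots,q_k$ in it. Join
$\alpha_n$ to $q_i$ by curves in $B$ whose diameters tend to $0$, and stop each
of them at its first point in $A$. For large $n$ these curves lie in $V$ and
end in $A_i$. Let $E_n\subset P_n$ be the union of $\alpha_n$ and these $k$
curves without their endpoints in $A$.
\end{proof}

\begin{lem}\label{lem-thicken}
If a Peano continuum $Y\subset X$ has a domain satisfying \textup{(a)} but not
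\textup{(c)}, then $X$ has a bounded domain of this kind.
\end{lem}

\begin{proof}
Let $\Om$ be such a domain in $Y$, and $S\ne\varnothing$ be its boundary in
$Y$. There are $\eta>0$ and $y_n\in\Om$ with $d_M(y_n,y_m)>5\eta$ for
$n\ne m$. For $a\in\Om$ choose
\[
 0<\rho(a)\le\min\{\eta,\tfrac12\dist(a,S)\}
\]
so that each point of $Y\cap B(a,2\rho(a))$ is joined to $a$ by a curve in
$\Om\cap B(a,\eta)$. Let $U_a\subset B(a,\rho(a))$ be a neighbourhood of $a$ in
$X$ given by Lemma~\ref{lem-nbhd}. It satisfies (c), and hence (a). Cover each
of the compact sets $\{a\in\Om:2^{-k-1}\le\dist(a,S)\le2^{-k}\}$,
$k\in\mathbf Z$, by finitely many $U_a$ with $a$ in that set. The chosen family
is locally finite in $X\setm S$, and its union $\Om'$ is a bounded domain with
$\Om\subset\Om'\subset X\setm S$.

By the local finiteness, all points of $\bdy\Om'\setm S$ are locally
accessible from $\Om'$. If $x\in S$ and $y\in U_a$, then
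$2\rho(a)\le d(a,x)\le\rho(a)+d(x,y)$, so $U_a\subset B(x,3d(x,y))$. Joining
$y$ to $a$ in $U_a$, and then $a$ to $x$ through $\Om$, shows that $x$ is also
locally accessible from $\Om'$.

Suppose that a curve $\gamma\subset\Om'$ with $\diam\gamma<\eta$ joins $y_n$ to
$y_m$, $n\ne m$. Take a chain $U_{a_1},\dots,U_{a_l}$ from $y_n$ to $y_m$ of
sets meeting $\gamma$. Since
$d(a_i,a_{i+1})<2\max\{\rho(a_i),\rho(a_{i+1})\}$, consecutive terms of
$y_n,a_1,\dots,a_l,y_m$ are joined in $\Om$ within distance $2\eta$ of
$\gamma$. This gives $d_M(y_n,y_m)\le5\eta$ in $\Om$, a contradiction. Hence
(c) fails for $\Om'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-spaces}]
(i) Suppose that $X$ is not a Schoenflies space, and let $A$ and $K$ be as in
Lemma~\ref{lem-minor}. Let $V$ be an open set meeting $K$, and $H$ be a cubic
graph with vertices $1,\dots,k$. Choose the sets $A_i\subset V$ pairwise
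disjoint and arcwise connected. For each edge $ij$, take an arc from $A_i$ to
$A_j$ with inner points in some $E_n$, using a new $n$ each time. Three of
these arcs end in $A_i$. Connect their endpoints by a minimal tree in $A_i$,
i.e.\ by a point, an arc or a triod. The result is a copy of $H$ in $V$. Thus
$K\subset X_3$, which proves the first part.

Suppose in addition that $X$ is a polyhedron of dimension at most two. Then $K$
misses the open triangles, since they do not contain $K_{3,3}$. So $K$ lies in
the $1$-skeleton and contains a segment of an edge. Choose an open set $V$
consisting of an open segment $I\subset K$ and finitely many half-discs glued
along $I$, and apply Lemma~\ref{lem-minor} with $k=6$. Take pairwise disjoint
neighbourhoods $N_i\subset V$ of $q_i\in I$ such that $N_i\cap I$ is an
interval, and arcwise connected $A_i\subset N_i$. The $E_n$ miss $I$, so nine
of them lie in the same half-disc $D\supset I$. The sets
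\[
 A_i'=(A_i\cap D)\cup(N_i\cap I)\subset A\cap D
\]
are pairwise disjoint. They are arcwise connected, because a curve in $A_i$
from a point of $D$ to $q_i$ stays in $D$ until it meets $I$. The construction
above, with $A_i'$ in place of $A_i$, now embeds $K_{3,3}$ in $D$. This is
impossible.

(ii) If (b) holds and (c) fails, then the arc in Proposition~\ref{prop-book}
lies in $X_\infty$.

(iii) The Menger curve contains a copy of every one-dimensional compact metric
space. So this follows from Lemma~\ref{lem-thicken} and Example~\ref{ex-W}
below.

The final assertion follows from (i), (iii) and Theorem~\ref{thm-class}, since
a three-dimensional cube contains a Menger curve.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-plane}]
If $E$ contains no continuum, then the domains in question satisfy (b), and
hence (c). Conversely, let $K\subset E$ be a continuum. Let $f$ map the unit
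disc conformally onto the component of $\infty$ in $\mathbf S^2\setm K$, with
$f(0)=\infty$. Consider the spiral strip
\[
 S=\{(1-1/t)e^{i\theta}:\theta>2 \text{ and } \theta<t<\theta+\pi\}
\]
and the bounded domain $\Om=f(S)$. Its boundary points outside $K$ are images
of boundary points of $S$ in the open disc, and so are locally accessible.

There are two radii along which $f$ has distinct limits $a,b\in K$, see
Pommerenke~\cite[Chapter~1]{Pom}. Choose $z_n\in S$ with $t=4\pi n$. For $m>n$,
each curve in $S$ from $z_n$ to $z_m$ crosses both radii at points of modulus
at least $|z_n|$. Thus $d_M(f(z_n),f(z_m))\ge\frac12|a-b|$ for large $n$, and
(c) fails.
\end{proof}

The missing example is given in a form suited also to the next section. Let
$I=[0,1]$. A \emph{subdivision} is a sequence $\PP=\{\PP_k\}_{k=1}^\infty$ of
finite covers of $I$ with the following properties. The members of $\PP_k$ are
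closures of pairwise disjoint nonempty open subsets of $I$, and have countable
boundaries and diameters at most $2^{-k}$. Each member of $\PP_k$ is a union of
at least two members of $\PP_{k+1}$, called its \emph{children}. The closed
dyadic intervals are an example. Let $\Sigma_k(\PP)$ be the union of the
boundaries of the members of $\PP_k$. It is countable and compact, and contains
all points lying in two members of $\PP_k$.

\begin{example}\label{ex-W}
Let $\PP$ be a subdivision. For $n\ge1$ we define a tree $T_n$ whose vertices
are the triples $(n,k,Q)$ with \emph{level} $k\ge n$ and $Q\in\PP_k$. Join
$(n,k,Q)$ to $(n,k+1,Q')$ when $Q'$ is a child of $Q$. Join also the vertices
of level $n$ by a \emph{top path}, in order of nondecreasing $\min Q$.

Let $\Gamma$ be the disjoint union of the $T_n$. Let $\pi:\Gamma\to I$ be
affine on edges, with $\pi(n,k,Q)=\min Q$. On an edge of the $n$th top path,
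$\pi$ varies by at most $2^{-n}$. If $\Gamma\cup\{\infty\}$ is the one-point
compactification of $\Gamma$, then
\[
 W(\PP)=\{(y,\pi(y)):y\in\Gamma\}\cup(\{\infty\}\times I)
 \subset(\Gamma\cup\{\infty\})\times I
\]
is compact and metrizable. We fix a metric and write $W(\PP)=\Gamma\cup I$.
Thus points $y_j\in\Gamma$ tend to $x\in I$ exactly when they leave every
compact subset of $\Gamma$ and $\pi(y_j)\to x$.

For $v=(n,k,Q)$, let $T(v)$ be the tree spanned by $v$ and its descendants. Its
closure is $T(v)\cup Q$, whose diameter tends to $0$ uniformly as $k\to\infty$.
Each $x\in Q$ is the limit of a descending ray from $v$. Prolonging every edge
by such a ray and using Lemma~\ref{lem-null}, we see that $W(\PP)$ is a Peano
continuum. It is one-dimensional, being a countable union of arcs.

Let $\Om=W(\PP)\setm[\frac12,1]$. This is a domain, as
$I\subset\overline T_n$ for all $n$. The last vertices of the top paths tend
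to $1$, and a connected subset of $\Om$ containing two of them must meet
$[0,\frac12)$. Hence (c) fails.

To verify (a), fix $x\in[\frac12,1]$ and a large $k$, and let $y\in\Om$ be
close to $x$. If $y\in I$, then $x=\frac12$ and we move along $I$. If
$y\in T_n$ with $n\le k$ and $y$ is close enough to $x$, then $y\in T(n,k,Q)$
for some $Q\ni x$, since $x$ is not in the closure of the rest of $T_n$. We
then go to $x$ through $T(n,k,Q)$. If $y\in T_n$ with $n>k$, we ascend to the
top path, follow it to a vertex $(n,n,Q)$ with $x\in Q$, and descend to $x$. In
the last two cases the curve only visits levels at least $k$, and
$|\pi-x|\le|\pi(y)-x|+2^{-k}$ on it. So $x$ is locally accessible.
\end{example}

For $X=W(\PP)$ we have $X_\infty\subset I$. Thus a single arc in $X_\infty$ can
destroy the conclusion of Theorem~\ref{thm-spaces}\,(ii).

\section{Forbidden subspaces}

We now prove Theorem~\ref{thm-nolist}. The first lemma shows that a forbidden
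subset of $W(\PP)$ must contain a whole tree $T(v)$, and the second that such a
tree remembers how complicated $\PP$ is.

\begin{lem}\label{lem-cut}
If a compact set $F\subset W(\PP)$ contains no $T(v)$, then it embeds in a
one-dimensional Peano continuum in which \textup{(a)~$\Rightarrow$~(c)} holds
for all domains.
\end{lem}

\begin{proof}
Cut each edge not contained in $F$, by deleting an open interval whose closure
misses $F$ and the vertices. At each original vertex attach a new ray
$[0,\infty)$, and let $\pi$ be constant on it. Call the resulting locally
finite graph $\Gamma'$, and form $W'=\Gamma'\cup I$ as in Example~\ref{ex-W}.
Then $F\subset W'$. Each remaining piece of an edge is joined to $I$ by a new
ray, so $W'$ is a one-dimensional Peano continuum, by Lemma~\ref{lem-null}.

Suppose that a domain $\Om\subset W'$ satisfies (a) but not (c), and let $J$
and $U$ be as in Proposition~\ref{prop-book}. Part (i) of that proposition
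shows that $J\subset I$. Choose an open $V\subset U$ meeting $J$ with
$V\cap I\subset J$. Then $\Om\cap V\subset\Gamma'$, so by part (ii) the closure
of some component $T$ of $\Gamma'$ contains an interval $I_0\subset I$.

The original vertices in $T$ belong to a single $T_n$. Let one of them have
level $k_0$, and choose $v=(n,k,Q)$ with $k>k_0$ and $Q\subset I_0$. Some edge
of $T(v)$ has been cut. If $w=(n,l,R)$ is its endpoint of larger level, then
$T$ contains no vertex of $T(w)$. Hence $\overline T\cap I$ is covered by the
members of $\PP_l$ other than $R$, together with the finitely many ends of rays
attached at levels less than $l$. So $\overline T$ cannot contain the interior
of $R\subset I_0$, a contradiction.
\end{proof}

\begin{lem}\label{lem-rank}
For each countable compact set $Z\subset\R$ there is a subdivision $\PP$ with
the following property\/\textup{:} if the closure of some $T(v)\subset W(\PP)$
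embeds in $W(\QQ)$, where $\QQ$ is a subdivision, then $Z$ embeds in
$\Sigma_m(\QQ)$ for some $m$.
\end{lem}

\begin{proof}
We construct $\PP$ so that each of its members has two children whose
intersection contains a copy of $Z$. Starting with $Q=I$, cut a given set $Q$
into sufficiently small pieces by taking the closures of the nonempty
intersections of its interior with open dyadic intervals. In the interior of
one piece $R$ choose an interval $[s,t]$ and a copy $Z'\subset(s,t)$ of $Z$.
Let $R'$ be the closure of the union of the left halves of the components of
$(s,t)\setm Z'$, and let $R''=\overline{R\setm R'}$. These two sets are
closures of disjoint open sets, have countable boundaries, and both contain
$Z'$. The children of $Q$ are $R'$, $R''$ and the other pieces.

Let $v=(n,k,Q)$ and let $\varphi:T(v)\cup Q\to W(\QQ)$ be an embedding. Each
point of $Q$ is a limit of distinct branch points of $T(v)$, which is
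impossible in a locally finite graph. Thus $\varphi(Q)\subset I$. If
$I_0\subset Q$ is an open interval, then $\varphi(I_0)$ is open in $I$, so
$\varphi^{-1}(I\setm\varphi(I_0))$ is a closed set missing $I_0$. It therefore
misses $T(w)$ for some descendant $w$ of $v$. By injectivity, $\varphi(T(w))$
misses all of $I$, and so lies in one of the trees of $W(\QQ)$, say $T$.

Let $w'$ and $w''$ be children of $w$ whose sets $R'$ and $R''$ share a copy of
$Z$. The point $p=\varphi(w)$ is an inner point of the arc in $T$ from
$\varphi(w')$ to $\varphi(w'')$. Hence $\varphi(T(w'))$ and $\varphi(T(w''))$
lie in different components of $T\setm\{p\}$. For large $m$, the finitely many
trees $T(u)$, with $u\in T$ of level $m$, miss $p$ and cover $T$ outside a
compact set. Each of them lies in a single component of $T\setm\{p\}$. Every
point of $\varphi(R'\cap R'')$ is thus in the closures of two of them, i.e.\ in
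two members of $\QQ_m$. So $\varphi(R'\cap R'')\subset\Sigma_m(\QQ)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-nolist}]
Suppose that $\mathcal F$ is such a family. For each $F\in\mathcal F$ which
embeds in some $W(\QQ)$, fix one such subdivision $\QQ_F$. Countable compact
subsets of $\R$ have arbitrarily large countable Cantor--Bendixson rank, and
the rank of a subspace is at most that of the space. So there is a countable
compact $Z\subset\R$ which embeds in none of the countably many sets
$\Sigma_m(\QQ_F)$. Let $\PP$ be given by Lemma~\ref{lem-rank}.

By Example~\ref{ex-W}, $W(\PP)$ contains a copy of some $F\in\mathcal F$. By
Lemma~\ref{lem-cut} and the assumption on $\mathcal F$, this copy contains some
$T(v)$, and hence its closure. As $F$ embeds in $W(\QQ_F)$,
Lemma~\ref{lem-rank} shows that $Z$ embeds in some $\Sigma_m(\QQ_F)$, contrary
to the choice of $Z$.
\end{proof}

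\end{document}
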